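# A short proof of the positive energy theorem for asymptotically AdS Einstein–Maxwell data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the positive energy theorem of Y. Wang and X. Xu. Their energy condition forces all magnetic momenta to vanish, and it allows the magnetic field to be deleted. Positivity of the charge matrix then follows from two divergence identities, without solving a Dirac equation. The four lower bounds for the energy follow from a few matrix traces. We also show that two of the original definitions need an extra term when the decay order is at most 2.

## 1. Introduction

### 1.1 The theorem

Rescaling multiplies all the charges below by one constant, so we take the cosmological constant to be $-3$, that is, $\kappa=1$ in [WX].

Let $(M,g)$ be a smooth oriented Riemannian 3-manifold with a smooth symmetric 2-tensor $p$ and smooth vector fields $E,B$. Assume that $M$ is the union of a compact set and an end $\{(r,n):r\ge r_0,\ n\in S^2\}$. Let $S_r$ be the coordinate sphere and $M_r$ the compact region it encloses. On the end, put $\breve g=dr^2+\sinh^2 r\,g_{S^2}$ and $a=g-\breve g$. With $R$ the scalar curvature of $g$, set

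$$P=p-(\operatorname{tr}p)g,\qquad T_{00}=\tfrac12\big(R+(\operatorname{tr}p)^2-|p|^2\big)+3,$$

$$\mu=T_{00}-|E|^2-|B|^2,\qquad \nu=\operatorname{div}P-2B\times E,\qquad \nu'=\operatorname{div}P+2B\times E.$$

Of the asymptotic conditions in [WX, Definition 3.1] we need only that, for some $\tau>3/2$,

$$|a|+|\breve\nabla a|+|p|=O(e^{-\tau r}),\qquad |E|+|B|=O(e^{-2r}),\qquad e^rT_{00}\in L^1. \tag{1}$$

The weight in [WX] is written with a distance function, which equals $r+O(1)$. The energy condition of [WX] is

$$\begin{aligned}\tfrac12\mu\ge\max\Big\{&\sqrt{\tfrac14|\nu|^2+(\operatorname{div}E)^2+(\operatorname{div}B)^2}+|B|,\\ &\sqrt{\tfrac14|\nu'|^2+(\operatorname{div}E)^2+(\operatorname{div}B)^2}+4|B|\Big\}.\end{aligned} \tag{2}$$

Write $\oint$ for the limit as $r\to\infty$ of the $\breve g$-flux through $S_r$. Let $Y_i$ be the rotation field about the $i$-th axis, and let $K_i=n_i\partial_r+\coth r\,\nabla^{S^2}n_i$. Put $n_0=1$ and

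$$\mathbb U(V)=V(\operatorname{div}_{\breve g}a-d\operatorname{tr}_{\breve g}a)+(\operatorname{tr}_{\breve g}a)\,dV-a(\breve\nabla V,\cdot).$$

The charges are

$$E_0=\frac1{16\pi}\oint\mathbb U(\cosh r),\qquad c_i=\frac1{16\pi}\oint\mathbb U(n_i\sinh r),\qquad q=\frac1{4\pi}\oint E,$$

$$c_i'=\frac1{8\pi}\oint P(K_i,\cdot),\qquad J_i=\frac1{8\pi}\oint P(Y_i,\cdot),\qquad b_\alpha=\frac1{4\pi}\oint e^rn_\alpha B,$$

for $1\le i\le3$ and $0\le\alpha\le3$. With $b=(b_1,b_2,b_3)$, define

$$\ell^2=|c'|^2+|J|^2+q^2,\qquad A=\ell^2+|c|^2+b_0^2+|b|^2,$$

$$W=\big(|b_0c+qJ|^2+|c'\times J|^2\big)^{1/2},$$

$$F=32W^2-8\sqrt2\,WA+4\big(|c\times J|^2+|b_0c+qJ|^2+(b\cdot c)^2+(b\cdot c')^2+(b\cdot J)^2\big).$$

The quantity $|L|^2$ of [WX] is $2\ell^2$.

**Theorem** ([WX, Theorem 5.2]). *Assume (1) and (2). Then the charges exist, and $E_0$ is at least each of the four numbers*

$$\begin{array}{ll}
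\text{(I)}\ \ \big(b_0^2+\tfrac12\ell^2\big)^{1/2}, & \text{(II)}\ \ \big(\tfrac12(|b|^2+|c|^2)+\tfrac14\ell^2\big)^{1/2},\\[4pt]
\text{(III)}\ \ (A+|b|^2+|c|^2)^{1/2}-|b|-|c|,\quad & \text{(IV)}\ \ \big[A-4\sqrt2\,W+F_+^{1/2}\big]_+^{1/2}.
\end{array}$$

**A necessary correction.** Our $c_i$ and $c_i'$ are the standard fluxes, and they are the ones that occur in the boundary integral [WX, (5.1)]. The printed [WX, Definition 3.2] omits $-a(\partial_r,\sinh r\,\breve\nabla n_i)$ from the integrand of $c_i$, and $n_iP(\partial_r,\partial_r)$ from that of $c_i'$. Otherwise the integrands agree up to $o(e^{-2r})$.

The omitted terms are $O(e^{-\tau r})$, so the definitions coincide when $\tau>2$. When $\tau\le2$, omitting either term makes the bounds false (Appendix B). The conditional statement in [WX], that nonnegativity of the charge matrix implies the bounds, follows from Sections 2 and 5 for either definition.

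### 1.2 Previous work

The method goes back to Witten [Wi] and Nester [Ne], and to Gibbons and Hull [GH] for charged data. Uncharged hyperbolic and AdS versions are in [CH, Ma, CMT, WXZ].

The proof in [WX] uses two Weitzenböck formulas with magnetic terms and a Poincaré inequality proved by compactness. It solves a Dirac equation by Lax–Milgram and a growth estimate, as in the general framework of [BC]. It then estimates principal minors of every order of a $4\times4$ matrix with fifteen parameters.

The closest recent result is due to Raulot [Rau, Theorems 1 and 2]. Using Witten's method, he proves positivity of the charged energy-momentum for $B=0$ in all dimensions. This covers the statement of Proposition 4 below, but not magnetic fields or the bounds (I)–(IV). Rallabhandi [Ral] treats exact Maxwell fields with a gauge-covariant connection under different hypotheses, again by inverting a Dirac operator. He remarks that the connection of [WX] leads to unnatural assumptions. We use none of these results.

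### 1.3 What is new

The proof is simpler in three ways.

1. **The magnetic field is removed before any spinor appears.** We show that the hypotheses force $b_0=b=0$. I have not found this observation in the literature.
2. **No Dirac equation is solved.** An approximate solution suffices, and one application of the divergence theorem provides it. No Poincaré inequality, coercivity estimate, Sobolev completion or second Weitzenböck formula is needed.
3. **No minors are expanded.** The bounds (I)–(III) all follow from the stronger inequalities $|c|\le E_0$ and $\ell^2\le E_0^2+|c|^2$, which take one line each. The bound (IV) comes from squaring one matrix.

Several ingredients are known, and we prove them in the form we need. Lemma 2 is the Witten–Nester identity, organized around a Hermiticity condition as in [Ral, §2]. Lemma 3 is the classical argument for essential self-adjointness of Dirac operators (compare [LM, §II.5]). Section 4 follows the flux computations of [AD, CH].

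We quote three textbook facts [LM]: oriented 3-manifolds are spin; the Lichnerowicz formula (4) below; and weak solutions of linear elliptic systems with smooth coefficients are smooth.

## 2. Removing the magnetic field

Put $\mu_0=T_{00}-|E|^2$.

**Lemma 1.** *Under (1) and (2), all $b_\alpha$ exist and vanish, and*

$$\tfrac12\mu_0\ge\sqrt{\tfrac14|\operatorname{div}P|^2+(\operatorname{div}E)^2}. \tag{3}$$

*Proof.* We have $\mu_0\ge\mu$ and $|\operatorname{div}P|=\frac12|\nu+\nu'|\le\max(|\nu|,|\nu'|)$. So (2) gives (3).

Condition (2) also gives $|B|+|\operatorname{div}B|\le\frac12T_{00}$. By (1), the field $e^rn_\alpha B$ and its divergence are therefore both integrable on the end. Since the divergence is integrable, the $g$-flux through $S_r$ has a limit. Since the field is integrable, this flux is an integrable function of $r$, so the limit is $0$. The $\breve g$-flux differs from it by $O(e^{(1-\tau)r})$. ∎

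The field $B$ plays no further role. Decreasing $\tau$ if necessary, we may assume $3/2<\tau\le2$.

## 3. Two divergence identities

Orient $M$ compatibly with the chart. Let $\mathbb S$ be its rank-two spinor bundle, with Clifford multiplication $\sigma$ normalized to be Hermitian:

$$\sigma(v)\sigma(w)=v\cdot w+\mathrm i\,\sigma(v\times w).$$

We work on $\mathbb S\otimes\mathbb C^2$. Let $\rho_1,\rho_2,\rho_3$ be Pauli matrices on the second factor. They are parallel, Hermitian, mutually anticommuting involutions that commute with $\sigma$, and $\rho_1\rho_2=\mathrm i\rho_3$.

In an oriented orthonormal frame put $\sigma_i=\sigma(e_i)$ and

$$\Gamma_{ij}=\delta_{ij}-\sigma_i\sigma_j=-\mathrm i\,\varepsilon_{ijk}\sigma_k.$$

Repeated indices are summed. We have $\Gamma_{ij}^*=\Gamma_{ji}$ and $\sigma_i\sigma(v)\sigma_i=-\sigma(v)$. The Lichnerowicz formula reads

$$\Gamma_{ij}\nabla_i\nabla_j=R/4. \tag{4}$$

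Define

$$\widehat\nabla_i=\nabla_i+\Omega_i,\qquad \Omega_i=\tfrac12\big(\sigma(E)\sigma_i\,\rho_1+p_{ij}\sigma_j\,\rho_2-\sigma_i\,\rho_3\big).$$

Then the endomorphisms

$$C:=\sigma_i\Omega_i=\tfrac12\big(-\sigma(E)\rho_1+(\operatorname{tr}p)\rho_2-3\rho_3\big), \tag{5}$$

$$N_i:=\Gamma_{ij}\Omega_j=\Omega_i-\sigma_iC=E_i\,\rho_1+\tfrac12P_{ij}\sigma_j\,\rho_2+\sigma_i\,\rho_3 \tag{6}$$

are Hermitian. The Dirac operator and the Witten–Nester current are

$$\mathcal D=\sigma_i\widehat\nabla_i=\sigma_i\nabla_i+C,\qquad U_i(\phi)=\operatorname{Re}\langle\phi,\Gamma_{ij}\widehat\nabla_j\phi\rangle.$$

**Lemma 2.** *Every smooth spinor $\phi$ satisfies*

$$\operatorname{div}U(\phi)=|\widehat\nabla\phi|^2-|\mathcal D\phi|^2+\langle\phi,\mathcal R\phi\rangle,$$

*where $\mathcal R=\frac12\mu_0+(\operatorname{div}E)\rho_1+\frac12\sigma(\operatorname{div}P)\rho_2$. Moreover $0\le\mathcal R\le T_{00}$.*

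*Proof.* Since $N_i$ is Hermitian, (4) gives

$$\operatorname{div}U=\langle\nabla_i\phi,\Gamma_{ij}\nabla_j\phi\rangle+2\operatorname{Re}\langle\nabla_i\phi,N_i\phi\rangle+\langle\phi,(\tfrac14R+\nabla_iN_i)\phi\rangle.$$

Expanding $|\widehat\nabla\phi|^2-|\mathcal D\phi|^2=\langle\widehat\nabla_i\phi,\Gamma_{ij}\widehat\nabla_j\phi\rangle$ gives the same first two terms, plus $\langle\phi,\Omega_i^*N_i\phi\rangle$. By (6), $\Omega_i^*N_i=\Omega_i^*\Omega_i-C^2$. So the identity holds with

$$\mathcal R=\tfrac14R+\nabla_iN_i-\Omega_i^*\Omega_i+C^2.$$

Write $2\Omega_i=\alpha_i\rho_1+\beta_i\rho_2+\gamma_i\rho_3$. The three sums

$$\alpha_i^*\beta_i=p_{ij}\sigma_i\sigma(E)\sigma_j,\qquad \alpha_i^*\gamma_i=\sigma(E),\qquad \beta_i^*\gamma_i=-\operatorname{tr}p$$

are Hermitian. Since the $\rho$'s anticommute, the mixed terms in $\Omega_i^*\Omega_i$ cancel. So do those in $C^2$. Hence

$$4\Omega_i^*\Omega_i=3|E|^2+|p|^2+3,\qquad 4C^2=|E|^2+(\operatorname{tr}p)^2+9.$$

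Together with (6), this gives the stated $\mathcal R$.

Finally, $(\mathcal R-\frac12\mu_0)^2=(\operatorname{div}E)^2+\frac14|\operatorname{div}P|^2$. So (3) gives $0\le\mathcal R\le\mu_0\le T_{00}$. ∎

**Lemma 3.** *$\mathcal D(C_c^\infty)$ is dense in $L^2$.*

*Proof.* Let $\xi\in L^2$ be orthogonal to $\mathcal D(C_c^\infty)$. Then $\sigma_i\nabla_i\xi=C\xi$ weakly, so $\xi$ is smooth. By (5),

$$\nabla_i\langle\xi,\rho_3\sigma_i\xi\rangle=\langle\xi,(\rho_3C+C\rho_3)\xi\rangle=-3|\xi|^2.$$

Hence $3\int_{M_r}|\xi|^2\le\int_{S_r}|\xi|^2$. The left side is nonnegative and nondecreasing in $r$, while the right side is integrable in $r$. So $\xi=0$. ∎

## 4. Positivity of the charge matrix

**Proposition 4.** *Under (1) and (3), the charges $E_0,c,c',J,q$ exist, and the Hermitian $4\times4$ matrix*

$$Q=E_0+\big(q+\sigma(J)\big)\rho_1+\sigma(c')\rho_2+\sigma(c)\rho_3$$

*is positive semidefinite.*

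*Proof.* **Step 1: the model spinor.** Use the ball coordinates $x=n\tanh(r/2)$ and the $\breve g$-orthonormal frame $\breve e_j=\frac12(1-|x|^2)\partial_{x_j}$. The frame $e_j=(1+a)^{-1/2}\breve e_j$ is $g$-orthonormal. The end is simply connected, so these frames identify the spinors of both metrics with $\mathbb C^4$-valued functions. The spin connection is

$$\nabla_v=v+\tfrac14\omega_{kl}(v)\Gamma_{kl},\qquad \omega_{kl}(v)=g(\nabla_ve_k,e_l),$$

and likewise for $\breve g$. Here $\breve\omega_{kl}(\breve e_j)=x_k\delta_{jl}-x_l\delta_{jk}$, so $\breve\nabla_j=\breve e_j+\frac12(\sigma_j\sigma(x)-x_j)$.

Fix $\lambda\in\mathbb C^4$, put $h=\sigma(n)\rho_3$, and let

$$\psi=e^{rh/2}\lambda=(1-|x|^2)^{-1/2}\big(1+\sigma(x)\rho_3\big)\lambda.$$

Then $|\psi|^2\le e^r|\lambda|^2$ and

$$\breve\nabla_j\psi=\frac{\sigma_j\big[(1-|x|^2)\rho_3+\sigma(x)(1+\sigma(x)\rho_3)\big]\lambda}{2(1-|x|^2)^{1/2}}=\tfrac12\sigma_j\rho_3\psi. \tag{7}$$

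In particular $V=|\psi|^2$ satisfies $\breve e_kV=\langle\psi,\sigma_k\rho_3\psi\rangle$. Cut $\psi$ off so that it is a smooth spinor on $M$, supported in the end and unchanged for large $r$.

**Step 2: its current.** We have $e_j=\breve e_j-\frac12a_{jk}\breve e_k+O(e^{-2\tau r})$. The formula for the difference of two Levi-Civita connections gives

$$(\omega_{kl}-\breve\omega_{kl})(e_j)=-\tfrac12\breve\nabla_ja_{kl}+\tfrac12\big(\breve\nabla_ja_{kl}+\breve\nabla_ka_{lj}-\breve\nabla_la_{kj}\big)+O(e^{-2\tau r}),$$

where the first term comes from differentiating $(1+a)^{-1/2}$. With (7), this yields

$$\big(\nabla_j-\tfrac12\sigma_j\rho_3\big)\psi=\tfrac14\big(\breve\nabla_ka_{lj}\,\Gamma_{kl}-a_{jk}\sigma_k\rho_3\big)\psi+O(e^{-2\tau r}|\psi|).$$

Thus $|\widehat\nabla\psi|^2=O(e^{(1-2\tau)r})$. The area of $S_r$ is $O(e^{2r})$ and $\tau>3/2$, so $\widehat\nabla\psi$ and $\mathcal D\psi$ lie in $L^2$.

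The Hermitian part of $\Gamma_{ij}\Gamma_{kl}$ is $\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}$. Also $\Gamma_{ij}a_{jk}\sigma_k=a_{ik}\sigma_k-a_{kk}\sigma_i$. Using (6) for the terms in $p$ and $E$, we obtain

$$U_i(\psi)=\tfrac14\mathbb U_i(V)+\tfrac12P_{ij}\langle\psi,\sigma_j\rho_2\psi\rangle+E_i\langle\psi,\rho_1\psi\rangle+O(e^{(1-2\tau)r}). \tag{8}$$

The flux of the error tends to zero. Replacing $g$ by $\breve g$ in the frame, the normal and the area element causes errors of the same order.

**Step 3: its flux.** For a matrix $G$ write $[G]=\langle\lambda,G\lambda\rangle$. If $G$ anticommutes with $h$, then $\langle\psi,G\psi\rangle=[G]$. If $G$ commutes with $h$, then $\langle\psi,G\psi\rangle=\cosh r\,[G]+\sinh r\,[Gh]$.

The matrices $\rho_1$ and $\sigma(n)\rho_2$ anticommute with $h$. For $v\perp n$, the matrix $\sigma(v)\rho_2$ commutes with $h$, and $\sigma(v)\rho_2h=\sigma(n\times v)\rho_1$. In the frame $\breve e_j$, again for $v\perp n$, the Killing fields satisfy

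$$n\cdot K_i=n_i,\qquad n\cdot Y_i=0,\qquad v\cdot K_i=v_i\cosh r,\qquad v\cdot Y_i=(n\times v)_i\sinh r.$$

Therefore

$$V=[1]\cosh r+[\sigma_i\rho_3]\,n_i\sinh r,\qquad \langle\psi,\rho_1\psi\rangle=[\rho_1],$$

$$\langle\psi,\sigma_j\rho_2\psi\rangle\,\breve e_j=[\sigma_i\rho_2]\,K_i+[\sigma_i\rho_1]\,Y_i.$$

By (8), the flux of $U(\psi)$ through $S_r$ is $4\pi[Q_r]+o(1)$, where $Q_r$ is $Q$ with the charge integrals evaluated on $S_r$.

By Lemma 2 and (1), $\operatorname{div}U(\psi)$ is integrable. So $[Q_r]$ converges for every $\lambda$, and hence $Q_r$ converges. The matrices $1,\rho_1,\sigma_i\rho_j$ are linearly independent, so each charge exists.

**Step 4: positivity.** Adding $u\in C_c^\infty$ to $\psi$ does not change the flux at infinity. So Lemma 2 gives

$$4\pi\langle\lambda,Q\lambda\rangle=\int_M\operatorname{div}U(\psi+u)\ \ge\ -\|\mathcal D\psi+\mathcal Du\|_{L^2}^2. \tag{9}$$

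By Lemma 3, the right side can be made arbitrarily close to $0$. ∎

To compare with [WX], let $s_1,s_2,s_3$ be the standard Pauli matrices. Represent $\sigma$ by $(s_1,-s_2,-s_3)$, and $\rho$ by $(s_2,-s_1,s_3)$ acting on the block index. Then $\overline Q$ is the matrix of [WX, §5] with $b_\alpha=0$.

## 5. The four bounds

By Lemma 1, $b_0=b=0$. We now use only $Q\ge0$. Since $\operatorname{tr}Q=4E_0$, we have $E_0\ge0$. If $E_0=0$, then $Q=0$, all charges vanish, and the bounds hold. Assume $E_0>0$.

The sixteen matrices $1,\sigma_i,\rho_j,\sigma_i\rho_j$ are orthonormal for the pairing $\frac14\operatorname{tr}(GG')$.

**Bounds (I)–(III).** The matrix $Q'=\rho_3Q\rho_3\ge0$ is $Q$ with the signs of its $\rho_1$ and $\rho_2$ terms reversed. Hence

$$0\le\tfrac12(Q+Q')=E_0+\sigma(c)\rho_3,\qquad 0\le\tfrac14\operatorname{tr}(QQ')=E_0^2+|c|^2-\ell^2.$$

That is,

$$|c|\le E_0,\qquad \ell^2\le E_0^2+|c|^2.$$

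In particular $\ell^2\le2E_0^2$, and (I) and (II) follow. Also

$$A+|c|^2=\ell^2+2|c|^2\le E_0^2+3|c|^2\le(E_0+|c|)^2,$$

which is (III).

**Bound (IV).** Put $X=Q-E_0$. The Pauli relations give $X^2=A+2Z$, where

$$Z=q\,\sigma(J)-\sigma(c'\times c)\rho_1-\sigma(c\times J)\rho_2-\sigma(J\times c')\rho_3.$$

Let $d=c\cdot(J\times c')$ and $z=\frac14\operatorname{tr}Z^2$. Then $|d|\le E_0W$ and $z\ge q^2|J|^2+|c\times J|^2$. The latter gives

$$F\le32W^2-8\sqrt2\,WA+4z. \tag{10}$$

By orthonormality, the traces of $X,X^2,X^3,X^4$ are $0,\ 4A,\ -24d,\ 4A^2+16z$. Newton's identities give

$$f(t):=\det(t+X)=(t^2-A)^2-8d\,t-4z.$$

Since $Q\ge0$, the polynomial $f(E_0+s)=\det(s+Q)$ has nonnegative coefficients. Put $\Delta=E_0^2-A$. The inequalities $f'(E_0)\ge0$ and $f(E_0)\ge0$ give

$$\Delta\ge2d/E_0\ge-2W,\qquad \Delta^2+8E_0^2W\ge4z.$$

So $\Delta+4\sqrt2\,W\ge0$, and by (10),

$$(\Delta+4\sqrt2\,W)^2-F\ \ge\ \Delta^2+8\sqrt2\,E_0^2W-4z\ \ge\ 0.$$

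Hence $\Delta+4\sqrt2\,W\ge F_+^{1/2}$, which is (IV). This proves the Theorem. ∎

## Appendix A. Black holes

The proof also gives the extension in [WX, Remark 5.2]. Let $M$ have a compact boundary $\Sigma$, with unit normal $\eta$ pointing into $M$ and mean curvature $H=\operatorname{div}_\Sigma\eta$. Suppose that on each component $H+\epsilon\operatorname{tr}_\Sigma p\le0$ for some sign $\epsilon$. Then the Theorem still holds.

Put $\chi=\epsilon\,\sigma(\eta)\rho_2$. In (9), use compactly supported $u$ that are smooth up to $\Sigma$ and satisfy $\chi u=u$ there. Two points need checking.

*The boundary term in (9).* The tangential operator $T=\eta_i\Gamma_{ij}\nabla_j$ satisfies $T\chi+\chi T=-H\chi$. Every term of $\eta_iN_i$ anticommutes with $\chi$, except $\frac12P(\eta,\eta)\sigma(\eta)\rho_2$. Since $P(\eta,\eta)=-\operatorname{tr}_\Sigma p$, the condition $\chi\phi=\phi$ gives

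$$\eta_iU_i(\phi)=-\tfrac12(H+\epsilon\operatorname{tr}_\Sigma p)|\phi|^2\ge0.$$

The flux at infinity is $\int_M\operatorname{div}U+\int_\Sigma\eta_iU_i$, so the lower bound in (9) persists.

*Lemma 3.* We use the following boundary regularity result [BB, §7]. For a Dirac-type operator, suppose a Hermitian involution $\chi$ anticommutes with the tangential symbols, here $\sigma(\eta)\sigma(v)$ for $v\perp\eta$. Then $\chi u=u$ and its adjoint condition are elliptic, and weak solutions of the homogeneous problems are smooth up to $\Sigma$.

Thus $\xi$ in Lemma 3 is smooth up to $\Sigma$. Since $\sigma(\eta)$ commutes with $\chi$, the adjoint condition is $\chi\xi=-\xi$. Since $\rho_3\sigma(\eta)$ anticommutes with $\chi$, the new boundary term $\langle\xi,\rho_3\sigma(\eta)\xi\rangle$ vanishes. The rest of the proof is unchanged.

## Appendix B. The two extra terms are needed when $\tau\le2$

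Both examples are slices of exact AdS with $E=B=0$. They satisfy all the hypotheses of [WX] with $\tau=2$, and hence with every $\tau\in(3/2,2]$. Indices $1,2,3$ now refer to the orthonormal polar frame of the coordinates $(r,\theta,\varphi)$.

**The term in $c_i$.** Take hyperbolic space with $p=0$. Use the chart in which $g$ is the pullback of $\breve g$ by $\theta\mapsto\theta+e^{-3r}\sin\theta$. Modulo $O(e^{-4r})$, the nonzero components of $a$ are

$$a_{12}=-\tfrac32e^{-2r}\sin\theta,\qquad a_{22}=a_{33}=2e^{-3r}\cos\theta.$$

To the same accuracy, the mass integrand of [WX] is

$$\mathcal E_1=\frac{\partial_\theta(a_{12}\sin\theta)}{\sinh r\,\sin\theta}-\partial_r(a_{22}+a_{33})=6e^{-3r}\cos\theta.$$

So $E_0=0$, while the printed definition gives

$$c_3=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}\mathcal E_1\sinh r\cos\theta=\frac1{16}.$$

This violates (II).

**The term in $c_i'$.** Let $w=e^{-2r}\cos\theta$, cut off to vanish except at large $r$. Take the graph $t=w/\cosh r$ in the metric $-\cosh^2r\,dt^2+\breve g$. Then $a=O(e^{-4r})$ together with its derivatives, so $E_0=0$. Also

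$$p=\breve\nabla^2w-w\breve g+O(e^{-4r}),\qquad p_{12}=6e^{-3r}\sin\theta+O(e^{-4r}).$$

The printed definition gives

$$c_3'=-\frac1{8\pi}\lim_{r\to\infty}\int_{S_r}p_{12}\cosh r\sin\theta=-\frac14.$$

This violates (I).

## References

- [AD] L. Andersson, M. Dahl, *Scalar curvature rigidity for asymptotically locally hyperbolic manifolds*, Ann. Global Anal. Geom. 16 (1998), 1–27.
- [BB] C. Bär, W. Ballmann, *Boundary value problems for elliptic differential operators of first order*, Surv. Differ. Geom. 17 (2012), 1–78.
- [BC] R. Bartnik, P. T. Chruściel, *Boundary value problems for Dirac-type equations, with applications*, arXiv:math/0307278.
- [CH] P. T. Chruściel, M. Herzlich, *The mass of asymptotically hyperbolic Riemannian manifolds*, Pacific J. Math. 212 (2003), 231–264.
- [CMT] P. T. Chruściel, D. Maerten, P. Tod, *Rigid upper bounds for the angular momentum and centre of mass of non-singular asymptotically anti-de Sitter space-times*, arXiv:gr-qc/0606064.
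- [GH] G. W. Gibbons, C. M. Hull, *A Bogomolny bound for general relativity and solitons in N=2 supergravity*, Phys. Lett. B 109 (1982), 190–194.
- [LM] H. B. Lawson, M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.
- [Ma] D. Maerten, *Positive energy-momentum theorem for AdS-asymptotically hyperbolic manifolds*, Ann. Henri Poincaré 7 (2006), 975–1011.
- [Ne] J. M. Nester, *A new gravitational energy expression with a simple positivity proof*, Phys. Lett. A 83 (1981), 241–242.
- [Ral] V. Rallabhandi, *On energy bounds in asymptotically locally AdS spacetimes*, arXiv:2508.19108.
- [Rau] S. Raulot, *Positive energy-momentum theorems for asymptotically AdS spin initial data sets with charge*, arXiv:2601.11728.
- [WXZ] Y. Wang, N. Xie, X. Zhang, *The positive energy theorem for asymptotically anti-de Sitter spacetimes*, arXiv:1207.2914.
- [WX] Y. Wang, X. Xu, *Hyperbolic positive energy theorem with electromagnetic fields*, arXiv:1210.2017. All citations refer to the arXiv text.
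- [Wi] E. Witten, *A new proof of the positive energy theorem*, Comm. Math. Phys. 80 (1981), 381–402.
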